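\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\F{\mathcal F}
\def\H{\mathcal H}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\TT{\mathbb T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{THE STRENGTH OF THE SKEIN INVARIANTS OF TIED LINKS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The invariant $\F$ of tied links, due to Aicardi and Juyumaya, is a specialization of their four--variable invariant $\Upsilon$. We compare the specializations of $\Upsilon$. For every point $p$ whose Homflypt coordinates lie outside a fixed curve, and every set of parameters $V$, the values of $\Upsilon$ on $V$ determine its value at $p$ if and only if this is forced by polynomial identities. The answer is the same for tied and for classical links. In particular, $\Upsilon$ is strictly stronger than any finite family of its proper algebraic specializations, and the same is true of $\F$. The proof realizes a multiple of any prescribed polynomial as the difference of the invariants of two links. It also applies to the Homflypt and Jones polynomials of knots.
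\end{abstract}

\maketitle

\section*{Introduction}

A tied link is a link whose components are grouped into classes. These objects were introduced by Aicardi and Juyumaya in \cite{AJ1}, whose main theorem provides them with a three--variable invariant $\F$ defined by a skein rule. Another presentation of the algebra of braids and ties leads to a second three--variable invariant $\Theta$ \cite{CJKL}. Both are specializations of the four--variable invariant $\Upsilon$ of \cite{AJ2}, and they specialize in turn to the invariants $\Delta_d$ and $\Theta_d$ of the Yokonuma--Hecke algebras. By work of Lickorish \cite[Appendix]{CJKL} and of Poulain d'Andecy and Wagner \cite{PW}, such invariants are sums, over the colorings of the components, of products of Homflypt polynomials weighted by linking numbers. More general sums of this kind appear in \cite{GR}.

\smallbreak

These formulas do not tell which of the invariants determine which others. The comparisons known to us rest on computations with particular links. Aicardi found a pair separated by $\F$ but not by $\Theta$ (see \cite{Ai} and \cite[Theorem 23]{Ju}), further pairs are tabulated in \cite{AJ2}, and a pair separated by $\Upsilon$ but not by $\F$ is used in \cite{FR}. The comparison of the Homflypt polynomial, $\Theta_d$, $\Theta$, $\Delta_d$ and $\F$ is proposed in \cite{CJKL}. The strength of $\Upsilon$ relative to $\F$ and $\Theta$ is posed as an open problem in \cite[Section 7]{AJ2}.

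\smallbreak

We treat all these questions at once. Our main result (Theorem \ref{realization}) says that, given a polynomial $f$ in the ring $\Lambda_0$ where the normalized invariant takes its values, and a point $p$, there are classical links $L$ and $L'$ with
$$
\Upsilon(L)-\Upsilon(L')=fg,\qquad g \text{ a polynomial},\quad g(p)\neq 0 .
$$
The only restriction is that $p$ avoid the zeros of one fixed polynomial $D$ in the two Homflypt variables. It follows that the values of $\Upsilon$ on an arbitrary set $V$ determine the value at such a point $p$ exactly when every element of $\Lambda_0$ vanishing on $V$ vanishes at $p$ (Theorem \ref{criterion}). Thus there are links separated by $\Upsilon$ and by neither $\F$ nor $\Theta$. No algebraic relation can be imposed on the variables of $\Upsilon$, $\F$ or $\Theta$ without loss. No $\Theta_d$ is determined by finitely many of the others. Some exceptional points $p$ must be excluded, but we do not claim that $D=0$ is the smallest possible exceptional set.

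\smallbreak

The links $L$ and $L'$ are satellites of one closed braid, with the same tangles inserted in a different order. Moving tangles inside doubled strands, and using that their skein space has dimension two, is a familiar source of links with equal polynomials \cite{LM, Ka, EKT}. Brunnian iterated commutators go back to Milnor \cite{Mi}; see also \cite{St}. The new point is a braid for which the difference of the two invariants is {\it additive} in the inserted tangles. Stacking tangles is multiplicative, so both ring operations become available.

\smallbreak

Section 1 fixes the notation. In Section 2 we write $\Upsilon$ as a sum over colorings and state the main theorems. Sections 3 and 4 supply the two ingredients of the proof, namely the tangles and the Brunnian braids. In Section 5 we construct the links, prove Theorem \ref{realization} and give examples. Section 6 adapts the construction to knots (Theorem \ref{knots}).

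\section{Tied links}

All links are oriented and lie in $S^3$. We write $|L|$ for the number of components of $L$, and $O$ for the unknot.

\begin{definition}[\cite{AJ1}]\rm
A {\it tied link} is a link with a partition of its set of components into {\it classes}, considered up to isotopies which respect the partition. In a diagram the partition is generated by {\it ties}, that is, by pairs of points declared to lie in the same class. A {\it classical} link is a tied link without ties.
\end{definition}

As usual, $L_+$, $L_-$ and $L_0$ are diagrams which agree outside a disc, and show in it a positive crossing, a negative crossing and the oriented smoothing. Tying the two strands in the disc gives $L_{+,\sim}$, $L_{-,\sim}$ and $L_\sim$ respectively.

Put $R=\Z[s^{\pm1},\delta^{\pm1}]$ and $h=\delta^{-2}$. We normalize the Homflypt polynomial $P(L)\in R$ by
\begin{equation}\label{homfly}
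P(\emptyset)=1,\qquad P(L\sqcup O)=\delta P(L),\qquad P(L_+)-sP(L_-)=\frac{1-s}{\delta}P(L_0).
\end{equation}
For $s=a^2$ and $\delta=(a^{-1}-a)/z$, the quotient $P/\delta$ is the usual polynomial with skein rule $a^{-1}P(L_+)-aP(L_-)=zP(L_0)$. A smoothing changes $|L|$ by one, so induction along a skein tree gives
\begin{equation}\label{parity}
P(L)\in\delta^{|L|}\,\Z[s^{\pm1},h].
\end{equation}
Reversing all orientations preserves $P$, and taking the mirror image replaces $s$ by $s^{-1}$. For $N\ge2$, the $\mathfrak{sl}_N$ polynomial is the restriction of $P$ to the curve
$$
C_N:\qquad s=q^{-2N},\qquad \delta=q^{N-1}+q^{N-3}+\dots+q^{1-N}.
$$
On $C_2$, the quotient $P/\delta$ of a knot is its Jones polynomial in the variable $q^{-2}$.

\section{The invariant $\Upsilon$ and its specializations}

\subsection{}

Let $d$ be a positive integer. A {\it coloring} $c$ of a tied link $L$ assigns to each class an element of $\{1,\dots,d\}$. Let $L_i$ be the sublink of color $i$, and let $\ell(c)$ be half the sum of the signs of the crossings between different colors. Set
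\begin{equation}\label{statesum}
\langle L\rangle=\sum_c x^{\ell(c)}\prod_{i=1}^d P(L_i),\qquad\qquad \Upsilon(L)=\frac{\langle L\rangle}{d\,\delta}.
\end{equation}
The weight of $c$ depends only on the partition of the components which it induces. A partition into $k$ blocks comes from $d(d-1)\cdots(d-k+1)$ colorings, if from any. Hence $\Upsilon(L)$ is a polynomial in $d$, and we regard it as an element of
$$
\Lambda=\Z[s^{\pm1},\delta^{\pm1},x^{\pm1},d].
$$
An identity in $\Lambda$ may be checked for positive integers $d$. At $d=1$ we have $\Upsilon=P/\delta$, which does not involve $x$. Together with (\ref{parity}), this shows that
\begin{equation}\label{values}
\delta^{1-|L|}\,\Upsilon(L)\ \in\ \Lambda_0:=\Z[s^{\pm1},h]+(d-1)\,\Z[s^{\pm1},h,x^{\pm1},d].
\end{equation}
The ring $\Lambda_0$ is generated by $s^{\pm1}$, $h$ and the elements $y_k=(d-1)x^k$, $k\in\Z$.

The following statement is known in substance \cite{AJ2, CJKL, PW}. We include it to fix the variables.

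\begin{theorem}\label{skein}
The invariant {\rm(\ref{statesum})} satisfies:
\begin{itemize}
\item[I] $\Upsilon(O)=1$;
\item[II] $\Upsilon(L\sqcup O)=d\,\delta\,\Upsilon(L)$, if $O$ is not tied to $L$;
\item[III] $\displaystyle \Upsilon(L_+)-x\,\Upsilon(L_-)=\Big(1-\frac xs\Big)\Upsilon(L_{+,\sim})+\frac{x(1-s)}{s\,\delta}\,\Upsilon(L_\sim)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{dictionary}\rm
Under the substitution
$$
x=w^2,\qquad s=uw^2,\qquad \delta=\frac{1-uw^2}{w(v-1)},\qquad d=\frac{v-1}{z(1-uw^2)},
$$
rules I--III become those which characterize the four--variable invariant in \cite[Theorem 3]{AJ2}, where $w$ and $z$ are called $\sqrt{\mathsf c}$ and $\mathsf a$. This justifies the notation $\Upsilon$. The invariant $\F$ of \cite{AJ1} is the case $v=u$, and $\Theta$ is the case $u=1$. So they are the restrictions of $\Upsilon$ to the irreducible hypersurfaces
$$
V_\F:\ (x-s)^2=hx(1-s)^2,\qquad\qquad V_\Theta:\ x=s .
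$$
Giving $d$ a positive integer value in $\F$ and $\Theta$ yields $\Delta_d$ and $\Theta_d$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{skein}]
Rules I and II are clear. The colorings of $L_\pm$ which give one color to the two strands in the disc are the colorings of $L_{\pm,\sim}$, and they correspond to those of $L_\sim$. Applying (\ref{homfly}) to the sublink of that color, we get
$$
\langle L_{+,\sim}\rangle-s\langle L_{-,\sim}\rangle=\frac{1-s}{\delta}\langle L_\sim\rangle .
$$
For the other colorings, a crossing change alters $\ell(c)$ by one and preserves every $L_i$. Hence
$\langle L_+\rangle-\langle L_{+,\sim}\rangle=x\big(\langle L_-\rangle-\langle L_{-,\sim}\rangle\big)$.
Eliminating $\langle L_{-,\sim}\rangle$ gives III.
\end{proof}

\subsection{The main theorems}

Let $\TT=(\C^*)^4$, with coordinates $(s,\delta,x,d)$. For $V\subset\TT$, denote by $\Upsilon_V(L)$ the restriction of $\Upsilon(L)$ to $V$.

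\begin{definition}\rm
Let $V\subset \TT$ and $p\in\TT$. We say that $\Upsilon_V$ {\it determines} $\Upsilon_p$ on a family of tied links if, for all $L,L'$ in the family with $|L|=|L'|$, the equality $\Upsilon_V(L)=\Upsilon_V(L')$ implies $\Upsilon_p(L)=\Upsilon_p(L')$.
\end{definition}

In Section 4 we define a polynomial $\epsilon_2=1-\delta^{-8}P(M)\in\Z[s^{\pm1},h]$, where $M$ is a specific link with eight components. Put
\begin{equation}\label{D}
D=(1-s^3)(1-s^4)\big(s+h(1-s)\big)\big(s+h(1-s)^2\big)\,\epsilon_2 .
\end{equation}
By Proposition \ref{epsilon} below, $\epsilon_2$ does not vanish identically on any of the curves $C_N$. The same then holds for $D$, because its third and fourth factors equal $1$ at $q=1$. In particular, $D\ne0$.

\begin{theorem}\label{realization}
Let $f\in\Lambda_0$, and let $p\in\TT$ satisfy $D(p)\neq0$. There exist classical links $L$, $L'$ with $|L|=|L'|$, and $g\in\Lambda$, such that
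$$
\Upsilon(L)-\Upsilon(L')=fg\qquad\text{and}\qquad g(p)\neq0 .
$$
\end{theorem}

\begin{theorem}\label{criterion}
Let $V$ be any subset of $\TT$, and let $p\in\TT$ satisfy $D(p)\neq0$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Upsilon_V$ determines $\Upsilon_p$ on tied links;
\item[(b)] $\Upsilon_V$ determines $\Upsilon_p$ on classical links;
\item[(c)] every $f\in\Lambda_0$ which vanishes on $V$ vanishes at $p$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
If $d(p)\neq1$, condition (c) says that $p$ satisfies every polynomial equation in $s,h,x,d$ with rational coefficients which holds on $V$. Indeed, multiplying such a polynomial by $d-1$ and by a suitable integer puts it in $\Lambda_0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{criterion}, assuming Theorem \ref{realization}]
Clearly (a) implies (b). If (c) holds, we obtain (a) by applying it to $\delta^{1-|L|}(\Upsilon(L)-\Upsilon(L'))$, which lies in $\Lambda_0$ by (\ref{values}). Suppose that (c) fails, so that some $f\in\Lambda_0$ vanishes on $V$ but not at $p$. The links of Theorem \ref{realization} then have the same $\Upsilon_V$ and different $\Upsilon_p$. Thus (b) fails.
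\end{proof}

\section{Band tangles}

In this section we attach a rational function to certain tangles, and we show that these functions generate enough of $\Lambda_0$.

\subsection{}

Let $I$ be the tangle made of two vertical arcs, the left one oriented upwards and the right one downwards. A {\it band tangle} is an oriented tangle in a ball with the same four ends as $I$. Closed components are allowed. Let $U$ be the band tangle made of a cup and a cap. The two arcs of a band tangle join the ends either as in $I$ or as in $U$, and we call the tangle {\it straight} or {\it turning} accordingly.

Band tangles are multiplied by stacking. We denote by $A^*$ the image of $A$ under the half turn about the diagonal through the two incoming ends. This operation preserves the signs of the crossings, and it exchanges $I$ with $U$.

Modulo the relations (\ref{homfly}), each band tangle $A$ reduces to a unique combination $[A]\in RI\oplus RU$, cf. \cite{LM}, and $U^2=\delta U$. Consider the colorings $c$ of the components of $A$ in which both arcs have color $1$. With notation as in (\ref{statesum}), define $\alpha(A),\beta(A)\in\Lambda$ by
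$$
\{A\}:=\sum_c x^{\ell(c)}\,[A_1]\prod_{i=2}^dP(A_i)=\alpha(A)\,I+\beta(A)\,U .
$$
Here $\ell(c)$ is an integer, since a closed component crosses any other component an even number of times. The dependence on $d$ is polynomial, as before. Observe that $\alpha(A^*)=\beta(A)$ and $\beta(A^*)=\alpha(A)$. When $\alpha(A)\ne0$, we put
$$
\rho(A)=1+\delta\,\frac{\beta(A)}{\alpha(A)} .
$$

\begin{lemma}\label{expansion}
{\rm(i)} Let $L(A)$ be a tied link containing the band tangle $A$. Suppose that the two arcs of $A$ lie in one class, and that the closed components of $A$ carry no ties. Let $L(I)$ and $L(U)$ be obtained by replacing $A$ with $I$ and $U$, and tying the two new arcs. Then
$$
\langle L(A)\rangle=\alpha(A)\langle L(I)\rangle+\beta(A)\langle L(U)\rangle .
$$

{\rm(ii)} If $B$ is straight, then $\{AB\}=\{A\}\{B\}$. Hence $\alpha(AB)=\alpha(A)\alpha(B)$ and, when this is nonzero, $\rho(AB)=\rho(A)\rho(B)$.
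\end{lemma}

\begin{proof}
(i) In all three tied links, every coloring gives one color to the four ends. Fix such a coloring of the part outside the ball, and suppose that the ends have color $1$. It determines one coloring of $L(I)$ and one of $L(U)$. Its extensions to $L(A)$ are the colorings of $A$ used to define $\{A\}$. For $i\neq1$, the sublink of color $i$ is the split union of $A_i$ and a link outside the ball. The exponent $\ell$ is the sum of an inner and an outer contribution. It remains to replace $A_1$ by $[A_1]$ and to sum.

(ii) Since $B$ is straight, the closed components of $AB$ are those of $A$ and those of $B$. So a coloring of $AB$ is a pair of colorings of $A$ and $B$, and the weights multiply. Finally, $\alpha I+\beta U\mapsto\alpha$ and $\alpha I+\beta U\mapsto\alpha+\delta\beta$ are ring homomorphisms, and $\rho$ is the quotient of the second by the first.
\end{proof}

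\subsection{Examples}

Let $T$ be the straight tangle given by a full twist with two positive crossings. By (\ref{homfly}), $\{T\}=sI+\frac{1-s}{\delta}U$. Hence, for $i\in\Z$,
\begin{equation}\label{twist}
\{T^i\}=s^iI+\frac{1-s^i}{\delta}\,U,\qquad\qquad \rho(T^i)=s^{-i}.
\end{equation}
The clasp $X_i=(T^i)^*$ is turning, and $\{X_i\}=\frac{1-s^i}{\delta}I+s^iU$. In particular,
\begin{equation}\label{clasp}
\alpha(X_1)=\frac{1-s}{\delta},\qquad\qquad \alpha(X_1)\rho(X_1)=\delta\big(s+h(1-s)\big).
\end{equation}

The tangle $G=(X_1T)^*$ is straight and has no closed components. From $\{X_1T\}=\frac{s(1-s)}{\delta}I+(s+h(1-s)^2)U$ we get
\begin{equation}\label{G}
\alpha(G)=s+h(1-s)^2,\qquad\qquad \rho(G)-1=\frac{s(1-s)}{s+h(1-s)^2}.
\end{equation}

Let $k=i+j$. The turning tangle $X_iX_j$ has one closed component. This component is unknotted, and its removal leaves $U$. When its color is not $1$, we have $\ell(c)=k$. Therefore
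$$
\{X_iX_j\}=[X_i][X_j]+(d-1)\,\delta x^k\,U .
$$
For the straight tangle $H_{i,j}=(X_iX_j)^*$ this gives
\begin{equation}\label{Hij}
\begin{aligned}
\alpha(H_{i,j})&=\delta\big(y_k+s^k+h(s^i+s^j-2s^k)\big),\\
\rho(H_{i,j})-1&=\frac{h(1-s^i)(1-s^j)}{y_k+s^k+h(s^i+s^j-2s^k)} .
\end{aligned}
\end{equation}

\subsection{}

For $p\in\TT$, let $\mathcal M_p$ be the set of straight tangles $B$ such that $\alpha(B)$ does not vanish at $p$. Let $S_p$ be the set of integer linear combinations of the functions $\rho(B)$, $B\in\mathcal M_p$. By Lemma \ref{expansion}(ii), $\mathcal M_p$ is a monoid and $S_p$ is a ring of rational functions regular at $p$.

\begin{proposition}\label{generation}
Suppose that $(1-s^3)(1-s^4)(s+h(1-s)^2)$ does not vanish at $p$. For every $f\in\Lambda_0$ there is $g_0\in S_p$ such that $g_0(p)\neq0$ and $fg_0\in S_p$. If $f\in\Z[s^{\pm1},h]$, then $g_0$ and $fg_0$ can be written using only tangles without closed components.
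\end{proposition}

\begin{proof}
Let $\overline S$ be the ring of fractions $g_1/g_0$ with $g_0,g_1\in S_p$ and $g_0(p)\neq0$. An element of $\overline S$ which is nonzero at $p$ is invertible in $\overline S$. We have to show that $\overline S$ contains $s^{\pm1}$, $h$ and all the $y_k$.

By (\ref{twist}), $s^{\pm1}\in\overline S$. The tangle $G$ lies in $\mathcal M_p$, and both $1-s$ and $\rho(G)-1$ are nonzero at $p$. So (\ref{G}) can be solved for $h$ in $\overline S$. Up to now only $T^{\pm1}$ and $G$ have been used, which proves the last assertion.

Fix $k$, and put $j=k-i$ and $\xi=s(p)^i$. The multiplicative order of $s(p)$ is at least five, so $\xi$ takes at least five values as $i$ varies. The numerator in (\ref{Hij}) vanishes at $p$ only for $\xi=1$ and $\xi=s(p)^k$. The denominator, multiplied by $\xi$, is a quadratic polynomial in $\xi$ with leading coefficient $h(p)\neq0$. Hence for some $i$ neither of them vanishes at $p$. Then $H_{i,j}\in\mathcal M_p$, the element $\rho(H_{i,j})-1$ is invertible in $\overline S$, and (\ref{Hij}) can be solved for $y_k$.
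\end{proof}

\section{The Brunnian braids}

We now construct Brunnian braids with arbitrarily many doubled strands, all of which are detected by $P$ outside one fixed curve.

\subsection{}

Define pure braids $\gamma_k$ on $k$ strands by
$$
\gamma_2=\sigma_1^2,\qquad\qquad \gamma_{k+1}=\gamma_k\,\sigma_k^2\,\gamma_k^{-1}\,\sigma_k^{-2}.
$$
Deleting a strand is a homomorphism on pure braids. By induction, $\gamma_k$ is {\it Brunnian}: deleting any one strand makes it trivial.

Suppose that some strands of a pure braid are {\it marked}. Its {\it double} is obtained by replacing each marked strand with two blackboard parallel copies, oriented as in $I$. In this section the marked strands are the odd ones.

Let $\H_k$ be the $R$--algebra spanned by the oriented tangles with the same ends as the double of the trivial braid on $k$ strands, modulo (\ref{homfly}). Adding straight strands on the right maps $\H_k$ to $\H_{k+1}$. We write $\gamma_k\in\H_k$ and $M_k\in\H_{k+1}$ for the doubles of $\gamma_k$ and $\sigma_k^2$. Note that $M_{k}$ commutes with $\H_{k-1}$.

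Let $\E_k:\H_k\to\H_{k-1}$ be the operation of closing the $k$--th strand, single or doubled, and dividing by $\delta$ or $\delta^2$ respectively. It is an $\H_{k-1}$--bimodule map, and $\E_k(1)=1$. Iterating it, we get a trace $\tr:\H_k\to R$, which is the Homflypt polynomial of the closure, normalized by $\tr(1)=1$.

The double of $\gamma_{2r+1}$ has $3r+2$ strands. For $r\geq1$ put
$$
\epsilon_r=1-\tr(\gamma_{2r+1}).
$$
The link $M$ of Section 2 is the closure of the double of $\gamma_5$.

\begin{proposition}\label{epsilon}
{\rm(i)} There is $\lambda\in R$ such that $\epsilon_r=\epsilon_1\lambda^{r-1}$ for all $r\geq1$. Hence, if $\epsilon_2(p)\ne0$, then $\epsilon_r(p)\neq0$ for all $r\geq1$.

{\rm(ii)} For every $N\geq2$, the restriction of $\epsilon_2$ to $C_N$ is nonzero.
\end{proposition}

\begin{proof}
(i) Let $k$ be even, so that the $k$--th strand is single. For $Y\in\H_{k+1}$ and $Z\in\H_k$ put
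$$
\Phi(Y)=\E_{k+2}\big(M_{k+1}YM_{k+1}^{-1}\big),\qquad\qquad \Psi(Z)=\Phi\big(M_kZM_k^{-1}\big).
$$
The map $\Phi$ is an $\H_k$--bimodule map. We claim that there are $\nu,\lambda\in R$, independent of $k$, such that for all $Z,Z'\in\H_k$
\begin{align}
\tr\big(ZM_kZ'M_k^{-1}\big)&=(1-\nu)\tr(ZZ')+\nu\tr\big(\E_k(Z)\,\E_k(Z')\big),\label{nu}\\
\tr\big(\Psi(Z)\Psi(Z')\big)&=(1-\lambda)\tr(ZZ')+\lambda\tr\big(\E_k(Z)\,\E_k(Z')\big).\label{lambda}
\end{align}

To see this, draw the link of either left hand side with the first $k-1$ strands closed on the left, and the others closed on the right. Everything apart from the boxes $Z$, $Z'$ and the first $k-1$ strands forms a tangle in a disc on the right. Its four ends are the ends of the $k$--th strands of $Z$ and $Z'$, which are alternately incoming and outgoing. So it is a band tangle, and it does not depend on $k$, $Z$ or $Z'$. Expand it in the basis $I,U$. One basis element produces the closure of $ZZ'$. The other closes the $k$--th strands of $Z$ and $Z'$ separately. This gives formulas of the required shape, and taking $Z=Z'=1$ shows that in each of them the two coefficients add up to $1$.

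Put $\chi_k=\tr\big(\E_k(\gamma_k)\,\E_k(\gamma_k^{-1})\big)$. Equation (\ref{nu}), with $Z=\gamma_k$ and $Z'=\gamma_k^{-1}$, reads
\begin{equation}\label{last}
1-\tr(\gamma_{k+1})=\nu\,(1-\chi_k).
\end{equation}
The definition of the braids gives
\begin{align*}
\E_{k+2}(\gamma_{k+2})&=\gamma_{k+1}\Phi(\gamma_{k+1}^{-1}),&
\E_{k+2}(\gamma_{k+2}^{-1})&=\Phi(\gamma_{k+1})\gamma_{k+1}^{-1},\\
\Phi(\gamma_{k+1})&=\gamma_k\Psi(\gamma_k^{-1}),&
\Phi(\gamma_{k+1}^{-1})&=\Psi(\gamma_k)\gamma_k^{-1}.
\end{align*}
By the cyclicity of the trace,
$$
\chi_{k+2}=\tr\big(\Phi(\gamma_{k+1}^{-1})\Phi(\gamma_{k+1})\big)=\tr\big(\Psi(\gamma_k)\Psi(\gamma_k^{-1})\big).
$$
Now (\ref{lambda}) yields $1-\chi_{k+2}=\lambda(1-\chi_k)$. Combined with (\ref{last}), this proves (i).

\smallbreak

(ii) We use the Reshetikhin--Turaev functor of $\mathfrak{sl}_N$, with $q=e^\hbar$ \cite{Tu, RT}. Let $E=E_1\otimes\dots\otimes E_5$, where $E_i=\C^N\otimes(\C^N)^*$ for odd $i$ and $E_i=\C^N$ for even $i$. The functor represents the doubles of pure braids on five strands by operators on $E[[\hbar]]$, with the following two properties.
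\begin{itemize}
\item $M_k$ acts as $1+2\hbar\,\Omega_{k,k+1}+O(\hbar^2)$. Here $\Omega=\sum_i e_i\otimes e_i$, and $(e_i)$ is an orthonormal basis of the traceless Hermitian matrices.
\item If the writhe is zero, the restriction to $C_N$ of the Homflypt polynomial of the closure is the trace of the operator multiplied by a fixed operator $1+O(\hbar)$.
\end{itemize}
Taking commutators, we see that $\gamma_k$ acts as $1+(2\hbar)^{k-1}\Gamma_k+O(\hbar^k)$, where
$$
\Gamma_2=\Omega_{1,2},\qquad\qquad \Gamma_{k+1}=[\Gamma_k,\Omega_{k,k+1}].
$$
The double of $\gamma_5$ is a commutator, so its writhe is zero. Since $\gamma_5+\gamma_5^{-1}-2=\gamma_5^{-1}(\gamma_5-1)^2$, on $C_N$ we have
\begin{equation}\label{square}
\tr(\gamma_5)+\tr(\gamma_5^{-1})-2=(2\hbar)^8\,\frac{\Tr(\Gamma_5^2)}{\dim E}+O(\hbar^9).
\end{equation}

The operator $\Gamma_k$ comes from an element of $\mathfrak{sl}_N^{\otimes k}$. One passes from $\Gamma_k$ to $\Gamma_{k+1}$ by applying the map $e\mapsto\sum_i[e,e_i]\otimes e_i$ to the last factor. This map is injective, because $\mathfrak{sl}_N$ has trivial center. Each $E_i$ is a faithful representation, so $\Gamma_5\neq0$. Moreover, $\Gamma_5$ is an iterated commutator of Hermitian operators, hence Hermitian or skew--Hermitian. Therefore $\Tr(\Gamma_5^2)\neq0$.

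The closure of the double of $\gamma_5^{-1}$ is the reversed mirror image of $M$. So, on $C_N$, $\tr(\gamma_5^{-1})$ is obtained from $\tr(\gamma_5)$ by $q\mapsto q^{-1}$. If $\tr(\gamma_5)$ were identically $1$ there, the left hand side of (\ref{square}) would vanish, a contradiction.
\end{proof}

\section{Construction of the links}

\subsection{}\label{theta}

Let $n=2m\geq4$ and $r=n-2$. The braid $\gamma_{2r+1}$ has $n-1$ marked strands. Conjugate it to a Brunnian pure braid $\gamma$ whose marked strands are the first $n-1$. For $1\le j\le m$, let $\gamma^{(j)}$ be obtained from $\gamma$ by inserting, in position $j$, a new marked strand which passes behind all the others. Deleting the $j$--th strand of $\gamma^{(j)}$ gives $\gamma$, and deleting any other strand gives the trivial braid. Put
$$
\theta=\gamma^{(1)}\gamma^{(2)}\cdots\gamma^{(m)}.
$$
This is a pure braid with $n$ marked strands followed by $r$ unmarked ones. For a nonempty set $S\subset\{1,\dots,n\}$, the braid $\theta_S$ obtained by deleting the strands in $S$ is
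\begin{equation}\label{deletion}
\theta_S=\begin{cases}\gamma&\text{if $S=\{j\}$ with $j\le m$,}\\ \text{trivial}&\text{otherwise.}\end{cases}
\end{equation}
We also put $\theta_\emptyset=\theta$.

Given turning tangles $A_1,\dots,A_n$, insert $A_j$ at the top of the $j$--th doubled strand in the double of $\theta$, and close. We denote the resulting classical link by $J(A_1,\dots,A_n)$.

\begin{proposition}[additivity]\label{additivity}
Let $B_1,\dots,B_n$ be straight tangles with $\alpha(B_j)\neq0$. Put $A_j=X_1B_j$ and
$$
L=J(A_1,\dots,A_n),\qquad L'=J(A_{m+1},\dots,A_n,A_1,\dots,A_m).
$$
Then $|L|=|L'|$ and
$$
\Upsilon(L)-\Upsilon(L')=\kappa_n\prod_{j=1}^n\alpha(B_j)\ \sum_{j=1}^m\big(\rho(B_j)-\rho(B_{m+j})\big),
$$
where $\kappa_n=-d\,\delta^{2n-3}(1-s)^{n-1}\big(s+h(1-s)\big)\,\epsilon_{n-2}$.
\end{proposition}

\begin{proof}
Each link has one component for each strand of $\theta$, besides the closed components of the $B_j$. So $|L|=|L'|$.

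For a pure braid $\omega$ with marked strands, let $Q(\omega)$ be the value of $\langle\,\cdot\,\rangle$ on the closure of its double, with the two copies of each marked strand tied together. Since $A_j$ is turning, its two arcs lie on one component. So Lemma \ref{expansion}(i) applies to each $A_j$ in turn. If $A_j$ is replaced by $U$, the $j$--th doubled strand bounds a disc disjoint from the rest of the link, and it contributes a factor $d\delta$. Hence
\begin{equation}\label{subsets}
\langle J(A_1,\dots,A_n)\rangle=\sum_{S\subset\{1,\dots,n\}}(d\delta)^{|S|}\,Q(\theta_S)\prod_{j\in S}\beta(A_j)\prod_{j\notin S}\alpha(A_j).
\end{equation}

Let $\mathbf 1$ be the trivial braid with the same marked and unmarked strands as $\gamma$. We compare $Q(\gamma)$ with $Q(\mathbf 1)$. As $\gamma$ is Brunnian and has at least three strands, all its linking numbers vanish. In a nonconstant coloring, the strands of each color form a trivial braid. So such a coloring has the same weight for $\gamma$ and for $\mathbf 1$. Only the $d$ constant colorings remain, and they give
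$$
Q(\gamma)-Q(\mathbf 1)=-d\,\delta^{3r+2}\epsilon_r .
$$

In (\ref{subsets}), replace $Q(\gamma)$ by $Q(\mathbf 1)$ in the $m$ terms $S=\{j\}$, $j\le m$. By (\ref{deletion}), all the coefficients then depend only on $|S|$. The sum becomes a symmetric function $\Sigma$ of $A_1,\dots,A_n$. Restoring the correction, and using $\delta\beta=\alpha(\rho-1)$, we obtain
$$
\langle J(A_1,\dots,A_n)\rangle=\Sigma-d^2\delta^{3r+2}\epsilon_r\prod_{j=1}^n\alpha(A_j)\ \sum_{j=1}^m\big(\rho(A_j)-1\big).
$$
Subtract the corresponding formula for $L'$ and divide by $d\delta$. This gives
$$
\Upsilon(L)-\Upsilon(L')=-d\,\delta^{3r+1}\epsilon_r\prod_{j=1}^n\alpha(A_j)\ \sum_{j=1}^m\big(\rho(A_j)-\rho(A_{m+j})\big).
$$
By Lemma \ref{expansion}(ii), passing from the $A_j$ to the $B_j$ extracts the factor $\alpha(X_1)^n\rho(X_1)$. By (\ref{clasp}), this factor is $\delta^{2-n}(1-s)^{n-1}(s+h(1-s))$.
\end{proof}

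\begin{proof}[Proof of Theorem \ref{realization}]
Take $g_0\in S_p$ as in Proposition \ref{generation}. Write $fg_0$ as a sum of terms $\pm\rho(B)$ with $B\in\mathcal M_p$, repetitions being allowed. Since $(s^{-1}-1)\rho(B)=\rho(BT)-\rho(B)$, there are $B_1,\dots,B_{2m}\in\mathcal M_p$ with
$$
(s^{-1}-1)\,fg_0=\sum_{j=1}^m\big(\rho(B_j)-\rho(B_{m+j})\big).
$$
This identity is not affected by appending pairs with $B_j=B_{m+j}$. So we may assume that $m\geq2$, and that every tangle occurring in a fixed expression of $g_0$ is one of the $B_j$. Then $g_0\prod_j\alpha(B_j)$ belongs to $\Lambda$. The links of Proposition \ref{additivity} satisfy $\Upsilon(L)-\Upsilon(L')=fg$, with
$$
g=\kappa_{2m}\,(s^{-1}-1)\,g_0\prod_{j=1}^{2m}\alpha(B_j)\ \in\ \Lambda .
$$
By (\ref{D}) and Proposition \ref{epsilon}(i), none of the factors of $g$ vanishes at $p$.
\end{proof}

\subsection{Consequences and examples}

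\begin{corollary}\label{proper}
Let $W$ be one of $\TT$, $V_\F$, $V_\Theta$. Let $V\subset\TT$ be an algebraic set, defined over $\overline{\mathbb Q}$, which does not contain $W$. There are two classical links with the same Homflypt polynomial and the same $\Upsilon_V$, but with different $\Upsilon_W$.
\end{corollary}

\begin{proof}
Choose a polynomial over $\overline{\mathbb Q}$ which vanishes on $V$ but not on $W$. Multiply together all its images under Galois conjugation and $\delta\mapsto-\delta$. The set $W$ is irreducible and is preserved by these operations, so the product does not vanish on $W$. After multiplying by an integer and a power of $h$, it becomes an element $f_0$ of $\Z[s,h,x,d]$. Put $f=(d-1)f_0\in\Lambda_0$.

The coordinates $s,\delta,d$ take arbitrary nonzero values on $W$. So there is $p\in W$ with $f(p)D(p)\neq0$, and Theorem \ref{realization} applies. The factor $d-1$ makes the Homflypt polynomials equal.
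\end{proof}

Taking $W=\TT$ and $V=V_\F\cup V_\Theta$, we find classical links separated by $\Upsilon$ and by neither $\F$ nor $\Theta$. This remains true if finitely many further proper specializations, defined over $\overline{\mathbb Q}$, are added to $V$. Taking $W=V_\F$, we see that $\F$ is not determined by $\Theta$ together with finitely many such specializations of $\F$. The same holds with $\F$ and $\Theta$ interchanged. The restriction to $\overline{\mathbb Q}$ is needed, since the value at a single point with algebraically independent coordinates determines $\Upsilon$.

\begin{corollary}
Let $\mathcal D$ be a finite set of positive integers, and let $e\notin\mathcal D$ be a positive integer. There are two classical links with the same $\Theta_d$ and the same $\Delta_d$ for all $d\in\mathcal D$, but with different $\Theta_e$. The same is true with $\Delta_e$ in place of $\Theta_e$.
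\end{corollary}

\begin{proof}
Apply Theorem \ref{realization} to $f=\prod_{j\in\mathcal D}(d-j)$, and to a point $p$ of $V_\Theta$, or of $V_\F$, with $d(p)=e$ and $D(p)\neq0$.
\end{proof}

For $e=1$ this says that finitely many of the invariants $\Theta_d$ and $\Delta_d$ with $d\geq2$ do not determine the Homflypt polynomial.

\smallbreak

Here is a small instance of the construction. Take $n=6$ and
$$
(B_1,\dots,B_6)=(I,\ I,\ T^{-2},\ T^{-1},\ T^{-1},\ T^{-1}).
$$
The links $L$ and $L'$ have ten components, six of which are twisted Whitehead doubles. By (\ref{twist}) and Proposition \ref{additivity},
$$
\Upsilon(L)-\Upsilon(L')=\kappa_6\,s^{-5}(s-1)(s-2).
$$
So their invariants agree on the whole hypersurface $s=2$, although their $\mathfrak{sl}_N$ polynomials differ for every $N\geq2$.

\section{The case of knots}

On knots, $\Upsilon$ and $\F$ reduce to $P/\delta$. We show that the two remaining variables obey the same law.

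\begin{theorem}\label{knots}
Let $f\in\Z[s^{\pm1},h]$. Let $p\in\TT$ be such that $D(p)\neq0$ and $s(p)$ is not a root of unity. There exist knots $K$, $K'$ and $g\in R$ such that $P(K)-P(K')=fg$ and $g(p)\neq0$.
\end{theorem}

\begin{proof}
Choose $g_0$ and $B_1,\dots,B_n$ as in the proof of Theorem \ref{realization}. By Proposition \ref{generation}, we may take the $B_j$ without closed components. Then $\{A_j\}=[A_j]$ for $A_j=X_1B_j$. We keep the notation of Section \ref{theta}.

Let $\omega$ be a pure braid with marked strands, and let $i\in\Z$. Draw the closure of the double of $\omega$ in a plane, and take a radial segment which crosses the closing arcs. Place a thin unknotted circle above this segment. Fuse the circle with the upward copy of each strand of $\omega$, along short vertical bands which respect the orientations and are translates of one another. Finally, put $i$ full twists in each band. Denote the resulting link by $\omega^\#$.

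Inserting $A_1,\dots,A_n$ in the doubled strands of $\theta^\#$ produces a knot $K$. Inserting them in the order $A_{m+1},\dots,A_n,A_1,\dots,A_m$ produces a knot $K'$. If $A_j$ is replaced by $U$, the $j$--th doubled strand bounds a disc, which can be shrunk into the thin circle together with its band. Hence
$$
P(K)=\sum_{S\subset\{1,\dots,n\}}P(\theta_S^\#)\prod_{j\in S}\beta(A_j)\prod_{j\notin S}\alpha(A_j),
$$
and similarly for $K'$. Using (\ref{deletion}) as in the proof of Proposition \ref{additivity}, we get
$$
P(K)-P(K')=\frac{P(\gamma^\#)-P(\mathbf 1^\#)}{\delta}\prod_{j=1}^n\alpha(A_j)\ \sum_{j=1}^m\big(\rho(A_j)-\rho(A_{m+j})\big).
$$
As in the proof of Theorem \ref{realization}, it only remains to choose $i$ so that $P(\gamma^\#)-P(\mathbf 1^\#)$ does not vanish at $p$.

Each of the $2r+1$ bands contains the tangle $T^i$. By (\ref{twist}), the difference is a polynomial in $s^i$, with coefficients in $R$ independent of $i$. Its constant term is obtained by replacing every $T^i$ with $\delta^{-1}U$. This undoes the fusions and splits off the thin circle. So the constant term is
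$$
\delta^{-(2r+1)}\cdot\delta\cdot\big(-\delta^{3r+2}\epsilon_r\big),
$$
which is nonzero at $p$. Since $s(p)^i$ takes infinitely many values, a suitable $i$ exists.
\end{proof}

\begin{corollary}
Given finitely many algebraic numbers other than $0$ and $-1$, there are two knots whose Jones polynomials are different but take the same value at each of these numbers.
\end{corollary}

\begin{proof}
On $C_2$, the variable $s$ is the square of the Jones variable $q^{-2}$, and $\delta\neq0$ when $q^{-2}\neq-1$. Take a nonzero $f\in\Z[s]$ which vanishes at the squares of the given numbers. Apply Theorem \ref{knots} at a point lying over $C_2$ with $q$ transcendental.
\end{proof}

\vskip .5cm

\noindent{\bf Remark}: Theorem \ref{criterion} cannot hold at every point $p$. If $s=1$ or $h=1$, then $P(L)=\delta^{|L|}$, and $\delta^{1-|L|}\Upsilon(L)$ depends on the point only through $x$ and $d$. So distinct rational points of these loci give equivalent invariants, contrary to (c). We have not decided at which other zeros of $D$ the criterion fails. Also, the number of components in Theorem \ref{realization} cannot be bounded independently of $f$, because $\Upsilon(L)$ has degree less than $|L|$ in $d$. The comparison for a fixed number of components, two or more, is not addressed here.

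\end{document}
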